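# The Erdős–Rothschild problem for families of color patterns is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a number $r$ of colors and a family $\mathcal P$ of color patterns of $K_k$, and count the $r$-edge-colorings of a graph in which no copy of $K_k$ has a pattern from $\mathcal P$. We prove that no algorithm decides whether the Turán graph $T_{k-1}(n)$ maximizes this count for all large $n$. This holds even if $\mathcal P$ contains the rainbow pattern, in which case the answer is known to be positive for all large $r$. Hence the number of colors from which the Turán graph is optimal is not computable. If the forbidden colorings need not be invariant under permutations of the colors, the problem is undecidable for each fixed $k\ge3$.

## 1. Introduction

By Turán's theorem, the largest number $\mathrm{ex}(n,K_k)$ of edges in an $n$-vertex graph without $K_k$ is attained only by the balanced complete $(k-1)$-partite graph $T_{k-1}(n)$. Erdős and Rothschild [8] proposed a counting version: which $n$-vertex graph has the most $r$-edge-colorings without a monochromatic $K_k$? Following work of Yuster [19], Alon, Balogh, Keevash and Sudakov [1] showed that, for large $n$, the answer is $T_{k-1}(n)$ if $r\in\{2,3\}$ and is not $T_{k-1}(n)$ if $r\ge4$. Pikhurko, Staden and Yilma [16] reduced the growth rate to a finite optimization problem.

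Starting with Balogh [2], other colorings of $K_k$ have been forbidden. A *pattern* of $K_k$ is a partition of its edge set, taken up to isomorphism. The pattern of a coloring is its partition into color classes, and it is *rainbow* if all classes are single edges. For a family $\mathcal P$ of patterns, let $\mathcal C_{r,\mathcal P}(G)$ be the set of $r$-edge-colorings of $G$ in which no copy of $K_k$ has a pattern in $\mathcal P$. Let $c_{r,\mathcal P}(n)$ be the maximum of $|\mathcal C_{r,\mathcal P}(G)|$ over $n$-vertex graphs, and call the graphs attaining it *extremal*. The Turán graph gives
$$c_{r,\mathcal P}(n)\ge r^{\mathrm{ex}(n,K_k)}.\tag{1}$$
We call $(r,\mathcal P)$ a *Turán pair* if equality holds for all large $n$. Identifying the Turán pairs is the basic question of the area.

Hoppen, Lefmann and Odermann [13] proved equality in (1) for the rainbow pattern when $r$ and then $n$ are large. So each family $\mathcal P$ containing the rainbow pattern has a least $r_0(\mathcal P)$ such that $(r,\mathcal P)$ is a Turán pair for all $r\ge r_0(\mathcal P)$. Hoppen, Lefmann and Nolibos [12] studied the family of patterns with at least $s$ classes. They bounded $r_0$ and found it for infinitely many pairs $(k,s)$. It equals $4$ for the rainbow triangle [3] and $12$ for the rainbow $K_4$ [10]. Gupta, Pehova, Powierski and Staden [9] built a framework for arbitrary families, solved two families for all $r$, and suggested that equality in (1) is always governed by a threshold in $r$. For related counting results in complete and random graphs, see [7].

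Our main result is that there is no general solution.

**Theorem 1.1.** *The following hold even if one considers only families $\mathcal P$ that contain the rainbow pattern.*

(a) *No algorithm decides, given $r$, $k$ and $\mathcal P$, whether $(r,\mathcal P)$ is a Turán pair.*

(b) *The threshold $r_0(\mathcal P)$ is not computable.*

(c) *There is no computable function $n_0(r,k)$ such that every Turán pair gives equality in (1) for all $n\ge n_0(r,k)$.*

A *tiling system* $\mathcal T=(Y,\mathsf H,\mathsf V,y_0)$ consists of a finite set $Y$, relations $\mathsf H,\mathsf V\subseteq Y^2$ and an element $y_0\in Y$. A *solution* is a map $y\colon\{0,1,2,\dots\}^2\to Y$ such that $y(0,0)=y_0$ and, for all $i,j$,
$$(y(i,j),y(i+1,j))\in\mathsf H,\qquad (y(i,j),y(i,j+1))\in\mathsf V.$$
It is undecidable whether a tiling system has a solution. This is Wang's origin-constrained domino problem; see [5, Section 3.1]. We deduce Theorem 1.1 from the following reduction.

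**Theorem 1.2.** *From a tiling system $\mathcal T$ one can compute integers $k,r^*,n_1$ and a family $\mathcal P$ of patterns of $K_k$, containing the rainbow pattern, with these properties.*

(a) *If $r>r^*$, or if $r=r^*$ and $\mathcal T$ has no solution, then $T_{k-1}(n)$ is the unique extremal graph for all large $n$.*

(b) *If $r=r^*$ and $\mathcal T$ has a solution, then (1) is strict for all $n\ge n_1$.*

Part (a) rests on a stability statement.

**Theorem 1.3.** *Assume the hypothesis of Theorem 1.2(a), and let $\varepsilon>0$. If $n$ is large, then every $n$-vertex graph $G$ with $|\mathcal C_{r,\mathcal P}(G)|\ge r^{\mathrm{ex}(n,K_k)}$ can be made $K_k$-free by deleting at most $\varepsilon n^2$ edges.*

The framework of [9] allows any set $\mathcal X$ of $r$-colorings of $K_k$ to be forbidden. We use the same terminology in that setting, where triangles already suffice.

**Theorem 1.4.** *Fix $k\ge3$. No algorithm decides, given $r$ and a set $\mathcal X$ of $r$-colorings of $K_k$, whether $(r,\mathcal X)$ is a Turán pair.*

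Undecidability is known for inequalities between homomorphism densities, by Hatami and Norine [11], and for Turán densities of hypergraphs, by Li and Liu [15]. We know of no earlier result of this kind for the Erdős–Rothschild problem.

### 1.1. The construction

We build a rival to the Turán graph out of three nested layers. The innermost layer uses a fixed number of colors and contains classes of geometrically decreasing sizes. It reaches a prescribed growth rate exactly when $\mathcal T$ has a solution. The middle layer joins two copies of the innermost one, using $N$ colors. The outer layer joins $k-h$ copies of the middle one, using all $r$ colors. We forbid every pattern that this structure cannot produce, and choose $r^*$ so that the rival and the Turán graph have the same growth rate.

The main difficulty is that patterns do not see the names of the colors. Moreover, a graph can escape the tiling rules by having fewer outer parts. The middle layer makes this escape unprofitable.

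Several ingredients have precedents. The use of optimal vertex weights follows Brown, Erdős and Simonovits [6]. Sparse perturbations of dense multigraphs appear in the work of Rödl and Sidorenko [18]. Encoding a computation in rows of doubling length goes back to Robinson [17]. Our passage from stability to an exact result follows [1, 12].

Section 2 collects the tools. Theorem 1.3 is proved in Section 3, Theorems 1.1 and 1.2 in Section 4, and Theorem 1.4 in Section 5.

## 2. Preliminaries

Logarithms have base $2$ unless stated otherwise.

### 2.1. Templates

Given weights $w_{uv}\ge0$ on the pairs of a finite set, put $F(x)=\sum_{u\ne v}w_{uv}x_ux_v$, summed over ordered pairs. The *value* $\lambda$ is the maximum of $F$ over probability vectors $x$. We write $\lambda(U)$ for the value of the restriction to a subset $U$.

A *template* gives each pair a list $L_{uv}$ of colors. The pair has weight $\log|L_{uv}|$, or $0$ if the list is empty. A *sample* is a set of vertices together with one color from the list of each of its pairs. A template is *$\mathcal X$-free* if none of its $k$-vertex samples belongs to $\mathcal X$. A family of patterns is regarded as the set of colorings having these patterns.

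**Lemma 2.1.** *Some optimal vector has only pairs of positive weight in its support. Suppose, in addition, that certain pairs, called long, have weight $W$, and that all others have weight less than $W/4$. Then this support splits into parts $U_i$ so that the long pairs are exactly those between different parts, and*
$$\lambda=W-\Big(\sum_i\frac1{W-\lambda(U_i)}\Big)^{-1}.\tag{2}$$
*In particular, if there are two parts, then $\lambda\le\frac12(W+\max_i\lambda(U_i))$.*

*Proof.* Take an optimal $x$ with minimal support. Let $y\neq0$ vanish outside this support and have sum zero. Optimality gives $F(x+ty)=F(x)+t^2F(y)$, so $F(y)<0$ by minimality.

Taking $y=e_u-e_v$ gives $w_{uv}>0$. Taking $y=e_u+e_z-2e_v$ gives $w_{uz}<2w_{uv}+2w_{vz}$, so not being long is transitive. If the resulting parts have masses $X_i$, the largest possible $F$ is $W-\sum_i(W-\lambda(U_i))X_i^2$. Optimizing the masses gives (2). ∎

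**Lemma 2.2.** *Fix $r,k,\mathcal X$ and $\varepsilon>0$. Let $G$ have $n$ vertices, where $n$ is large, and let $\mathcal C_{r,\mathcal X}(G)\ne\emptyset$. There are an equitable partition of $V(G)$ into a bounded number of clusters and an $\mathcal X$-free template on the clusters with these properties.*

- *The lists contain only colors used in $\mathcal C_{r,\mathcal X}(G)$.*
- *All but $\varepsilon n^2$ edges of $G$ join two clusters with a nonempty list.*
- *For the uniform vector $x$, we have $\log|\mathcal C_{r,\mathcal X}(G)|\le(F(x)+\varepsilon)n^2/2$.*

*Proof.* This is the standard argument of [1] and [12, Section 3]. Apply the multicolored Regularity Lemma [14] to each coloring. Give a pair of clusters that is regular in all colors the list of colors whose density there exceeds a small constant, and give other pairs the empty list. By the embedding lemma, this template is $\mathcal X$-free.

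There are $2^{O(n)}$ possible partitions and templates; take the most frequent outcome. In each coloring with this outcome, at most $\varepsilon'n^2$ edges are not colored from their lists, where $\varepsilon'$ is as small as we wish. These edges can be chosen and colored in at most $2^{\varepsilon n^2/4}$ ways. The other edges can be colored in at most $2^{F(x)n^2/2+O(n)}$ ways. ∎

We also use symmetrization, as in [4, 16].

**Lemma 2.3.** *Let $u,v$ be nonadjacent vertices of an extremal graph $G$. Each coloring in $\mathcal C_{r,\mathcal X}(G-u-v)$ has equally many valid extensions to $u$ and to $v$. Replacing $v$ by a twin of $u$ gives an extremal graph, and a finite sequence of such replacements makes $G$ complete multipartite.*

*Proof.* Let $a_\chi,b_\chi$ be the two numbers of extensions of $\chi$. Then $G$ has $\sum a_\chi b_\chi$ colorings, and the two graphs obtained by cloning have $\sum a_\chi^2$ and $\sum b_\chi^2$. Extremality forces $\sum(a_\chi-b_\chi)^2\le0$. For the last assertion, turn all non-neighbors of one vertex into its twins, and repeat inside its neighborhood. ∎

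### 2.2. Tilings and labeled graphs

Fix $\mathcal T$. A *label* is either a special symbol $o$ or a quadruple consisting of a *tier* in $\{0,1,2,3\}$, a *position* in $\mathbb Z_4$, a *status* (end, active or passive) and a *tile* in $Y\cup\{*\}$. Let $\Sigma$ be the set of labels, and put $p=|\Sigma|-1\ge96$. Define $0^+=1$, $1^+=2$, $2^+=3$ and $3^+=1$.

Let $b\in\{0,1,2,3\}$. In a graph with labeled vertices, an edge is an *arc* $u\to v$ of kind

- $S_b$, if $u$ has label $o$ and $v$ has tier $0$ and position $b$;
- $R$, if $u$ and $v$ have the same tier and positions $i$ and $i+1$;
- $C_b$, if $u$ has tier $j$ and position $i$, and $v$ has tier $j^+$ and position $2i+b$.

The two labels determine the kind and the direction. The graph is *admissible* if it obeys the following rules.

**(A1)** At most one vertex, the *root* $\rho$, has label $o$. Every edge is an arc, and two arcs of the same kind share neither their tail nor their head. Thus each kind is a partial injective map on the vertices.

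**(A2)** The identities $RC_0=C_1$, $RC_1=C_2$ and $C_0R=C_2$ hold wherever both sides are defined.

**(A3)** An arc $u\to v$ whose ends have tiles $y_u,y_v$ satisfies the condition for its kind, if one is listed here.

- $S_3$: $v$ is an end and $y_v=y_0$.
- $C_0$: if $u$ is passive, so is $v$. Otherwise $v$ is active and $(y_u,y_v)\in\mathsf V$.
- $C_1$: if $u$ is an end, so is $v$, and $(y_u,y_v)\in\mathsf H$. Otherwise $v$ is passive.
- $C_2$: if $v$ is active, then $y_u=*$ or $(y_u,y_v)\in\mathsf H$.
- $R$: if $v$ is passive and $u$ is not an end, then $y_u=y_v$.

Admissibility passes to subgraphs, and a violation is always visible on at most four vertices.

Each vertex has *slots* for the arcs that it may meet. The root has four outgoing slots $S_b$. Any other vertex has outgoing slots $R,C_0,\dots,C_3$ and an incoming slot $R$. If its position is $i$, it also has the incoming slot $S_i$ when its tier is $0$, and the two incoming slots $C_b$ with $b\equiv i\pmod 2$ otherwise. So all degrees are at most $8$.

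Give the kinds $R,C_b,S_b$ the *ratios* $\theta=1,\frac14,\frac18$, respectively. An outgoing slot has *charge* $\theta$, and an incoming slot has charge $1/\theta$. The total charge is $\frac12$ at the root and $11$ at any other vertex. Let $z_v$ be the total charge of the empty slots at $v$, so that $z_v=0$ or $z_v\ge\frac18$. Put
$$\mathcal E(x)=\sum_{u\to v}\frac{(x_v-\theta x_u)^2}{\theta}+\sum_vz_vx_v^2,$$
where $\theta$ is the ratio of the arc. Set $x_\rho=0$ if there is no root. Expanding the squares gives
$$11\sum_vx_v^2-2\sum_{u\to v}x_ux_v=\tfrac{21}2x_\rho^2+\mathcal E(x).\tag{3}$$

Fix an integer $a\ge1$. Give weight $11$ to pairs with equal labels, $12+a$ to arcs, and $11+a$ to all other pairs. Denote the resulting form by $F_a$. Define
$$a'=a+\tfrac{21}2,\qquad D=\Big(\frac pa+\frac1{a'}\Big)^{-1},\qquad \mu_a=11+a-D.$$
For a probability vector $x$, let $X_\sigma$ be the mass of the vertices with label $\sigma$. Then $F_a(x)$ equals $11+a-a\sum_\sigma X_\sigma^2$ minus the left side of (3). Completing the square, we obtain
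$$F_a(x)=\mu_a-a\sum_{\sigma\ne o}\Big(X_\sigma-\frac Da\Big)^2-a'\Big(x_\rho-\frac D{a'}\Big)^2-\mathcal E(x).\tag{4}$$

**Lemma 2.4.** *If $\mathcal T$ has no solution, there is $\eta>0$ such that $F_a(x)+\mathcal E(x)/2\le\mu_a-\eta$ for all admissible graphs and all probability vectors $x$.*

*Proof.* By compactness, there is $\ell_0$ such that the region $i+j\le\ell_0$ has no tiling. We claim that, if the root exists, some vertex at directed distance at most $\ell_0+1$ from it has an empty slot.

Suppose not. For binary strings $\omega$ of length at most $\ell_0$, define vertices by $\langle\emptyset\rangle=S_3\rho$ and $\langle\omega b\rangle=C_b\langle\omega\rangle$. If $\omega$ contains a zero, then $R\langle\omega\rangle=\langle\omega+1\rangle$, where addition is binary. This follows by induction from $RC_0=C_1$ and $RC_1=C_2=C_0R$.

By (A3), the vertices $\langle1^i\rangle$ are ends, the vertices $\langle1^i0^j\rangle$ with $j\ge1$ are active, and the others are passive. Let $y(i,j)$ be the tile of $\langle1^i0^j\rangle$. The rules for $S_3,C_0,C_1$ give $y(0,0)=y_0$, all vertical conditions, and the horizontal conditions for $j=0$.

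Now let $j\ge1$, $i+1+j\le\ell_0$ and $u=\langle1^i01^{j-1}\rangle$. The rule for $R$, applied to the consecutive strings from $1^i0^j$ to $1^i01^{j-1}$, shows that $u$ has tile $y(i,j)$. Moreover, $C_2u=C_0Ru=\langle1^{i+1}0^j\rangle$. The rule for $C_2$ gives $(y(i,j),y(i+1,j))\in\mathsf H$. We have tiled the region, which is impossible.

Take a shortest directed path from $\rho$ to a vertex $v$ with an empty slot. The terms of $\mathcal E$ for its arcs, together with $x_v^2/8$, form a positive definite quadratic form in the masses of its vertices. Only finitely many such forms occur. Hence $\mathcal E(x)\ge\eta'x_\rho^2$ for a constant $\eta'>0$, and the lemma follows from (4). ∎

Suppose now that $\mathcal T$ has a solution $y$. We define an infinite labeled graph, the *model*. It has a root and levels $\ell=0,1,\dots$, where level $\ell$ is $\mathbb Z_{2^{\ell+2}}$. The tiers of the levels are $0,0^+,0^{++},\dots$, and the position of a vertex is its residue modulo $4$. The root is joined to level $0$. A vertex $v$ sends an arc to $v+1$ in its own level and arcs to $2v+b$, for $0\le b\le3$, in the next level.

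Write the vertices of level $\ell$ as binary strings of length $\ell+2$. A string $11\omega$ is an end if $\omega=1^\ell$, active if $\omega=1^i0^j$ with $j\ge1$, and passive otherwise. Its tile is $y(i,\ell-i)$, where $i$ is the number of leading ones of $\omega$. All other strings are passive and have tile $*$.

The model has no empty slots. It clearly satisfies (A1), (A2) and the rules for $S_3,C_0,C_1$. The rule for $R$ holds because a passive string has the same tile as its predecessor, unless that predecessor is an end. Finally, the $C_2$-arc into an active string $11\,1^i0^j$ starts at $10\,1^{j-1}$ if $i=0$. Otherwise it starts at $11\,1^{i-1}01^{j-1}$, whose tile is $y(i-1,j)$. So the model is admissible.

**Lemma 2.5.** *Suppose that $\mathcal T$ has a solution and $n$ is large. There are a graph $\Gamma$, consisting of an induced subgraph of the model and some isolated vertices, and positive integers $n_v$ with sum $n$, such that $x_v=n_v/n$ satisfies $F_a(x)\ge\mu_a-O(1/n)$. Moreover, there are $2^{\Omega(n\log n)}$ matchings on the isolated vertices with $n_v=1$ whose addition keeps $\Gamma$ admissible. The implied constants are computable from $p$ and $a$.*

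*Proof.* Put $\tau=D/a'$. Give the root size $\lfloor\tau n\rfloor$, and each vertex of level $\ell$ size $\lfloor\tau n4^{-\ell}/8\rfloor$. Discard the vertices of size zero. There remain $O(\sqrt n)$ vertices, and those other than the root have total mass at most $\tau<D/a$.

Add isolated vertices of size $1$ so that $X_\sigma=D/a+O(1/n)$ for all $\sigma\ne o$. Each such label receives $\Omega(n)$ of them. Every arc and every vertex contributes $O(1/n^2)$ to $\mathcal E(x)$, so (4) gives the bound.

Consider the two passive labels with tier $0$, tile $*$ and positions $0$ and $1$. Any matching between isolated vertices with these labels may be added. ∎

### 2.3. Correct colorings

Put $\mu=\mu_1=12-1/(p+\frac2{23})$. Suppose that the edges of a complete graph have *types* in $\{0,1,2\}$. We call it *correct* if its vertices can be labeled so that

- the edges of type $0$ are exactly those joining equal labels, and
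- the edges of type $2$ form an admissible spanning subgraph.

In particular, a triangle with exactly two edges of type $0$ is not correct. Let $m=4(p+1)!+p+2$.

**Lemma 2.6.** *A complete graph is correct if all its complete subgraphs on at most $m$ vertices are correct.*

*Proof.* The edges of type $0$ define an equivalence relation with at most $p+1$ classes. There are at most $(p+1)!$ ways to give distinct labels to the classes. If all of them fail, take a violation on at most four vertices for each, and one vertex from each class. These vertices span a subgraph that is not correct. ∎

Let $q=5\cdot2^{11}$ and $N\ge q$. Call the elements of $[N]$ *names*. Give type $0$ to $2^{11}$ names, type $1$ to $2^{12}$ names, and type $2$ to $2^{12}$ names. The remaining $N-q$ names are *untyped*.

A *naming* is an injective partial map $\psi$ from colors to names. A colored clique is *$\psi$-correct* if all its colors receive typed names and the resulting types make it correct.

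**Lemma 2.7.** *Let $A$ be a template with nonempty lists whose samples on at most $m$ vertices are all $\psi$-correct.*

(a) *We have $\lambda(A)\le\mu$. If $\mathcal T$ has no solution, then $\lambda(A)\le\mu-\eta$ for some $\eta=\eta(\mathcal T)\in(0,1)$.*

(b) *There is $\delta>0$, computable from $p$, with the following property. If $\lambda(A)\ge\mu-\delta$, then $A$ has exactly $q$ colors, and every naming that makes all these samples correct gives these colors the same types as $\psi$.*

*Proof.* Choose a color of largest type from each list. By Lemma 2.6, this gives a labeling and an admissible graph. A pair with equal labels has only colors of type $0$. Call a pair with different labels *mixed* if its list contains a color of type $0$.

Since no triangle has exactly two edges of type $0$, each end of a mixed pair is the only vertex with its label. For the same reason, the mixed pairs form a matching. The weight of a mixed pair exceeds its weight in $F_1$ by less than $1$. Thus, if a mixed pair exists,
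$$F(x)\le12-\sum_\sigma X_\sigma^2-(11-8-1)\sum_vx_v^2\le12-\frac1{p-1+2/3}.$$
This is smaller than $\mu$ by an amount depending only on $p$. We may therefore assume that no pair is mixed.

The lists now have at most $2^{11}$, $2^{12}$ or $2^{13}$ colors, in accordance with the weights of $F_1$. Call a list *full* if it attains its bound. Let $\zeta$ be the sum of $x_ux_v$ over ordered pairs whose lists are not full. Then
$$F(x)\le F_1(x)-2^{-13}\zeta.\tag{5}$$
Part (a) follows from (4) and Lemma 2.4.

For (b), take an optimal $x$. As $\delta\to0$, formulas (4) and (5) give $X_\sigma\to D$ for $\sigma\ne o$, $x_\rho\to2D/23$, and $\mathcal E(x),\zeta\to0$, at explicit rates. Hence, for small $\delta$, the root has an arc to a vertex of mass close to $x_\rho/8$. The list of this arc is full.

The left side of (3) is at least $3\sum_vx_v^2$. It follows that
$$\sum_{v\ne\rho}x_v^2\le\tfrac52x_\rho^2+\mathcal E(x)/3=\big(\tfrac{10}{529}+o(1)\big)D^2.$$
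Choose $u_1,\dots,u_{10}$ independently from the vertices with a fixed label $\sigma\ne o$, with probabilities $x_v/X_\sigma$. Two of them coincide with probability at most $450/529+o(1)$. The probability that some list on $\{\rho,u_1,\dots,u_{10}\}$ is not full is $o(1)$. So we may take them distinct, with all these lists full. In particular, $A$ has $q$ colors.

Let $\psi'$ be another naming as in (b). It maps the $q$ colors bijectively to the typed names. Each color of $\psi$-type $0$ or $1$ forms a star with nine edges in some sample, so its $\psi'$-type is not $2$. By counting, the two namings have the same colors of type $2$.

If they disagree elsewhere, there are colors $\alpha$ and $\beta$ with $\psi$-types $1,0$ and $\psi'$-types $0,1$, respectively. Color $\rho u_1$ and $\rho u_2$ with $\alpha$, and $u_1u_2$ with $\beta$. This triangle is not $\psi'$-correct, a contradiction. ∎

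## 3. Proof of Theorem 1.3

Choose a power of two $N$ that is large in terms of $p$. Then choose $h$ large in terms of $N$, and $k$ large in terms of $h$. Put
$$\lambda^*=\frac{\log N+\mu}2,\qquad K=\frac{k-1}{h-1}\,\lambda^*,\qquad r^*=2^K.\tag{6}$$
Since $\lambda^*$ is rational, we may choose $k$ so that $K$ is an integer. All requirements on $N,h,k$ below are effective, and none involves $\eta$. Thus these numbers can be computed from $\mathcal T$.

A colored clique is *$\psi$-good* if all its colors are named and its vertices can be split into two $\psi$-correct cliques, possibly empty. Subcliques of good cliques are good. A good triangle has a typed color.

**Definition.** A pattern of $K_k$ belongs to $\mathcal P$ if there is no naming $\psi$ of its colors for which its vertices can be partitioned into at most $k-h$ $\psi$-good cliques.

Any such partition has at least $h>N$ edges inside its classes. Hence $\mathcal P$ contains the rainbow pattern.

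**Proposition 3.1.** *Let $g\ge2$, and consider a $\mathcal P$-free template with nonempty parts $U_1,\dots,U_{k-g}$. Suppose that lists between different parts have at least $k^2$ colors, and that lists inside parts have between $1$ and $k^2-1$ colors. If*
$$\sum_i\frac{\lambda(U_i)}{K-\lambda(U_i)}\ge g-1-\frac1k,\tag{7}$$
*then $g=h$ and $\lambda(U_i)\le\lambda^*$ for all $i$. If $\mathcal T$ has no solution, then also $\lambda(U_i)\le\lambda^*-\eta/2$ for all $i$.*

*Proof.* A *piece* is a sample $S$ inside one part with $2\le|S|\le m+1$. Its *excess* is $|S|-1$. We identify pieces related by a color-preserving isomorphism.

Take pieces in distinct parts with total excess $g$, and add one vertex from each remaining part. Color the edges between parts with distinct *fresh* colors that do not occur in the pieces. The result, called the *completion*, is a sample on $k$ vertices. Its pattern is therefore not in $\mathcal P$.

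**Step 1: a typical part.** In this step, implied constants may depend on $p,N,h$, but not on $k$. Each term in (7) is $O(\log k/k)$.

There are no $g$ edges of different colors in different parts, since their completion would be rainbow. By König's theorem, all but at most $g$ parts use only colors from one set of size less than $g$. These parts have value at most $\log g$. So (7) gives $g-2\le O(\log g)+O(g\log k/k)$, and $g=O(1)$.

There are now only $O(1)$ pieces with colors in this set. Call a part *typical* if each of its pieces occurs in more than $g$ parts and uses only these colors. All but $O(1)$ parts are typical. Let $U$ be a typical part of largest value. By (6) and (7),
$$\lambda(U)\ge\frac{g-1}{h-1}\,\lambda^*-O\Big(\frac{\log k}k\Big).\tag{8}$$
In particular, $U$ has an edge.

**Step 2: tests.** A *test* is a sequence of pieces $S_1,S_2,\dots$ with total excess $g$, all but at most one of which occur in $U$. Repetitions are allowed. Since $U$ is typical, the pieces can be placed in distinct parts.

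The completion has a partition into at most $k-h$ $\psi$-good cliques, for some naming $\psi$. Let $f$ be the number of fresh colors named by $\psi$. Let $d_\psi(S)+1$ be the least number of $\psi$-good cliques that partition $S$. Then
$$\sum_id_\psi(S_i)\le g-h+f.\tag{9}$$
Indeed, intersect the good cliques with the $k-g$ parts. This gives at least $k-g+\sum_id_\psi(S_i)$ nonempty sets. On the other hand, a good clique meeting $j$ parts contains at least $j-1$ fresh colors, all of them named. So there are at most $k-h+f$ such sets.

As $f\le N$, we have $g\ge h-N$. Put $\nu=g/h$. From now on, $o(1)$ denotes a quantity tending to zero as $h\to\infty$, with $N$ fixed and $k$ large in terms of $h$. Thus $\nu\ge1-o(1)$, and (8) gives $\lambda(U)\ge\nu\lambda^*-o(1)$.

Suppose that a collection of pieces of $U$ has total excess $e$, bounded in terms of $N$. Suppose also that, for every naming $\psi$, its values $d_\psi$ sum to at least $\beta e$. Repeat it $\lfloor g/e\rfloor$ times and add single edges to obtain a test. Then (9) yields
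$$(1-\beta)\nu\ge1-o(1).\tag{10}$$

**Step 3: the number of colors.** Let $U$ have $s$ colors. Take a test of $g$ single edges that uses each color at most $\lceil g/s\rceil$ times. At most $N(g/s+1)$ of these edges are good, so (9) gives $h\le Ng/s+2N$. Hence
$$\log s\le\log N+\log\nu+o(1).\tag{11}$$
We have $\lambda(U)\le\log s$, $\log\nu\le\nu$ and $\mu>11$. Therefore $\nu(\log N+9)/2\le\log N+1$, which implies $\nu\le2-1/\log N$.

**Step 4: two sides.** Put $\Lambda=\lceil(\log N)^2\rceil$. Call a pair in $U$ *long* if its list has at least $\Lambda$ colors.

Suppose that three long pairs form a triangle. Take $\Lambda$ colorings of it in which each edge receives $\Lambda$ different colors. For any naming, at most $3q$ of them are good. Now (10) gives $\nu(1+3q/\Lambda)\ge2-o(1)$. This contradicts Step 3, since $N$ is large. So the long pairs form no triangle.

Raise the weights of the long pairs to $\log s$. As $\log s\ge\lambda(U)>4\log\Lambda$, Lemma 2.1 applies and gives at most two parts, which we call *sides*. One side would give $\lambda(U)\le\log\Lambda$, which is false. So there are two sides $A,A'$, say with $\lambda(A)\ge\lambda(A')$, and
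$$\nu(\log N+\mu)-o(1)\le2\lambda(U)\le\log s+\lambda(A).\tag{12}$$
Since $\lambda(A)\le\log\Lambda$, it follows from (11) that
$$\nu\le1+\frac{2+\log\Lambda}{\log N}.\tag{13}$$

**Step 5: the side $A$ obeys the rules.** If $A$ has more than $q$ colors, let $\mathcal S$ consist of $q+1$ of its edges, with different colors. Otherwise, let $\mathcal S$ consist of all its pieces on at most $m$ vertices. In both cases $|\mathcal S|\le M:=mq^{m^2}$. Note that $M$ does not depend on $N$.

Fix $z\in A'$. For each $S\in\mathcal S$, form $\Lambda$ *cones* by adding $z$, so that each edge at $z$ receives $\Lambda$ different colors. For any naming $\psi$, at least $\Lambda-mq\ge\Lambda/2$ of these cones have no typed color at $z$. If such a cone is $\psi$-good, then $z$ is alone in its correct clique, so $S$ is $\psi$-correct.

If no naming made all members of $\mathcal S$ correct, the collection of all cones would satisfy (10) with $\beta=1/(2mM)$. This contradicts (13), since $N$ is large. So some naming makes them all correct. Consequently $A$ has at most $q$ colors, and $\lambda(A)\le\mu$ by Lemma 2.7(a).

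Now (11) and (12) give $(\nu-1)(\log N+\mu)\le\log\nu+o(1)$. Hence $\nu=1+o(1)$. By (11) we have $s\le N$, and then (12) forces
$$s=N,\qquad\lambda(A)\ge\mu-\delta.$$
Moreover, (12) gives $\lambda(U)\le\lambda^*$. By (8), this implies $g\le h$.

**Step 6: all parts obey the rules.** Let $S'$ be any piece of any part. Form a test from $S'$, all the cones, two single edges in each of the $N$ colors of $U$, and further single edges of $U$. This is possible because $g\ge h-N$ and $h$ is large.

Let $\psi$ satisfy (9), and suppose that it leaves $j$ colors of $U$ unnamed. Then $f\le j$, while the left side of (9) is at least $2j$. Since $g\le h$, we conclude that $j=0$, that $g=h$, and that all pieces of the test are $\psi$-good.

Thus $\psi$ names exactly the colors of $U$, and all members of $\mathcal S$ are $\psi$-correct. By Lemma 2.7(b), the types given by $\psi$ do not depend on $S'$. Goodness depends only on the set of named colors and on their types. Hence a single naming makes every piece of every part good.

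Fix a part $U_i$, and now call a pair *long* if its list contains an untyped color. The long pairs form no triangle, and the other lists have at most $q$ colors. Raise the long weights to $\log N$ and apply Lemma 2.1.

If there is one side, then $\lambda(U_i)\le\log q\le\lambda^*-1$. If there are two, any sample on at most $m$ vertices in one side can be joined to a vertex of the other by untyped colors. The resulting piece is good, so the sample is correct. By Lemma 2.7(a), both sides have value at most $\mu$, and at most $\mu-\eta$ if $\mathcal T$ has no solution. Lemma 2.1 gives the required bounds on $\lambda(U_i)$. ∎

*Proof of Theorem 1.3.* Put $W=\log r\ge K$. Call a list *long* if it has at least $k^2$ colors, and *short* if it is nonempty and not long. Given $\xi\in(0,1)$, modify the weights of a template by giving long lists weight $W$ and adding $\xi$ to the weights of short lists.

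We claim that, for small $\xi$, every $\mathcal P$-free template has modified value at most $\frac{k-2}{k-1}W$. Lemma 2.1 gives $k-g$ parts, with long lists between them and short lists inside. Since rainbow copies of $K_k$ are forbidden, $g\ge1$. If $g=1$, the parts are single vertices for the same reason, and the value is $\frac{k-2}{k-1}W$.

If $g\ge2$, the modified value is at most $\xi+W-W/\kappa$, where, in terms of the unmodified values,
$$\kappa=\sum_i\frac W{W-\lambda(U_i)}=k-g+\sum_i\frac{\lambda(U_i)}{W-\lambda(U_i)}.$$
If (7) fails, then $\kappa<k-1-1/k$. If (7) holds, Proposition 3.1 applies. By (6),
$$\frac{(k-h)K}{K-\lambda^*}=k-1.$$
Under our hypothesis, either $W>K$ or all $\lambda(U_i)$ are at most $\lambda^*-\eta/2$. In each case, $\kappa$ is below $k-1$ by an amount independent of the template and of $\xi$. The claim follows.

Apply Lemma 2.2 to $G$ with a parameter $\varepsilon'$ much smaller than $\varepsilon\xi$. The uniform vector satisfies $F(x)\ge\frac{k-2}{k-1}W-2\varepsilon'$. By the claim, at most a fraction $2\varepsilon'/\xi$ of the ordered pairs of clusters have short lists.

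Delete all edges of $G$ that do not join clusters with a long list. This removes at most $\varepsilon n^2$ edges. What remains is $K_k$-free, because the long pairs contain no $K_k$. ∎

## 4. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.2(a).* We first show that, for large $n$, a complete multipartite graph $G$ with at least $k$ classes has fewer than $r^{\mathrm{ex}(n,K_k)}$ colorings. Suppose that this fails for arbitrarily large $n$.

By Theorem 1.3, $G$ has $o(n^k)$ copies of $K_k$. So the set $Z$ of vertices outside the $k-1$ largest classes $V_1,\dots,V_{k-1}$ has size $z$, where $1\le z=o(n)$. Since $G$ has at least $\mathrm{ex}(n,K_k)$ edges, $|V_i|=(1+o(1))n/(k-1)$ for all $i$.

Fix a small $\alpha>0$. Call a coloring of $G-Z$ *rich* if, for all subsets $V_i'\subseteq V_i$ of size at least $\alpha n$, every $r$-coloring of $K_{k-1}$ appears with one vertex in each $V_i'$. Such subsets span $\Omega(n^2)$ edge-disjoint copies of $K_{k-1}$. A union bound therefore shows that only a fraction $2^{-\Omega(n^2)}$ of the colorings are not rich. As $Z$ meets $o(n^2)$ edges, these colorings have $o(r^{\mathrm{ex}(n,K_k)})$ extensions in total.

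Consider a valid extension of a rich coloring, and let $v\in Z$. Let $L_i$ be the nonempty set of colors appearing on at least $\alpha n$ edges from $v$ to $V_i$. Distinct representatives of these sets would give a rainbow $K_k$. By Hall's theorem, some $j\ge2$ of them have a union of size less than $j$. Since $r\ge k^3$,
$$\prod_i|L_i|\le(j-1)^jr^{k-1-j}\le r^{k-3}.$$
At most $rk\alpha n$ edges from $v$ to the classes $V_i$ have colors outside the corresponding sets $L_i$. For small $\alpha$, there are thus at most $r^{(k-5/2)n/(k-1)}$ ways to color all edges at $v$. On the other hand,
$$\mathrm{ex}(n,K_k)-\mathrm{ex}(n-z,K_k)\ge\Big(\frac{k-2}{k-1}-o(1)\Big)zn.$$
So the rich colorings also have $o(r^{\mathrm{ex}(n,K_k)})$ valid extensions in total. This is a contradiction.

By Lemma 2.3 and Turán's theorem, $T_{k-1}(n)$ is extremal, and no other complete multipartite graph is. Suppose that there is another extremal graph. Then some extremal $G'\not\cong T_{k-1}(n)$ becomes the Turán graph when a vertex $v$ is replaced by a twin of a non-neighbor $u$. By Turán's theorem, $G'$ contains a $K_k$. It contains $v$ and avoids $u$.

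Every coloring of $G'-u-v$ has $r^{\deg u}$ valid extensions to $u$. By Lemma 2.3, the number of valid extensions to $v$ is also constant. A monochromatic coloring has $r^{\deg v}$ of them, because a monochromatic $K_{k-1}$ is good under a suitable naming and $k-h\ge2$. A coloring that is rainbow on the other $k-1$ vertices of our $K_k$ has fewer. This contradiction proves uniqueness. ∎

*Proof of Theorem 1.2(b).* Identify the first $N$ colors with the names. Apply Lemma 2.5 with $a=1$, and replace each vertex $v$ of $\Gamma$ by an independent set of size $n_v$. Join any two of these sets completely. Use colors of type $0$ if their labels are equal, of type $1$ or $2$ if they form an arc, and of type $1$ otherwise. This gives $2^{F_1(x)n^2/2}$ colorings, and in each of them every clique is correct.

For any matching from Lemma 2.5, we may color its edges with type $2$ in place of type $1$. There are equally many colors of these two types, and different matchings give different colorings. We obtain an $n$-vertex graph with at least $2^{\mu n^2/2+\Omega(n\log n)}$ colorings in which all cliques are correct.

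Let $t=k-h$. Split $n$ vertices into $2t$ nearly equal sets, and place such a graph on each. Group the sets into $t$ pairs. Join the two sets of a pair completely, using any of the first $N$ colors. Join different pairs completely, using any of the $r^*$ colors.

Every clique meets each pair of sets in a good clique, so no pattern from $\mathcal P$ appears. The logarithm of the number of these colorings is at least
$$\Big(\frac{t-1}tK+\frac{\lambda^*}t\Big)\frac{n^2}2+\Omega(n\log n)=\frac{k-2}{k-1}K\,\frac{n^2}2+\Omega(n\log n),$$
where we used (6). This exceeds $K\,\mathrm{ex}(n,K_k)$ for all $n$ beyond a computable $n_1$. ∎

*Proof of Theorem 1.1.* By Theorem 1.2, the following are equivalent: $\mathcal T$ has no solution; $(r^*,\mathcal P)$ is a Turán pair; $r_0(\mathcal P)\le r^*$. This proves (a) and (b). Given a function as in (c), we could decide whether $\mathcal T$ has a solution by computing $c_{r^*,\mathcal P}(n)$ at $n=\max\{n_0(r^*,k),n_1\}$. ∎

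## 5. Proof of Theorem 1.4

Let $a=4k$. Add unused tiles to $\mathcal T$ so that $p\ge a$, and hence $\mu_a>10+a$. Choose $B\ge2(p+1)^2$ to be a power of two for which $r=B^{\mu_a(k-1)/(k-2)}$ is an integer. In this section, logarithms have base $B$.

For each label $\sigma\ne o$, take $B^{11}$ colors of *sort* $\{\sigma,\sigma\}$. For each pair of distinct labels, take $B^{11+a}$ *plain* colors and $B^{12+a}$ *marked* colors whose sort is that pair. Their total number $r'$ is at most $B^{13+a}$, so
$$\frac{k-2}{k-1}\log r'<9+a<\mu_a.\tag{14}$$
In particular, $r'<r$. The other $r-r'$ colors are *spare*.

Call three arcs $u\to v$, $u\to w$, $v\to w$ a *basic triangle* if their kinds are one of the following:
$$(C_b,C_{b+1},R)\ \text{with }b\le2,\qquad(S_b,S_{b+1},R)\ \text{with }b\in\mathbb Z_4,\qquad(R,C_2,C_0).$$
A labeled graph is *closed* if, whenever it contains two arcs placed as in a basic triangle, it contains the third. The model is closed. So are the graphs of Lemma 2.5, with or without the added matchings.

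A colored triangle is *allowed* if it has no spare color and its vertices can be labeled so that each sort is the pair of end labels and the marked edges form a closed admissible graph. Let $\mathcal X$ consist of the colorings of $K_k$ containing a triangle that is not allowed.

Suppose that $\mathcal T$ has a solution. Blow up the graph of Lemma 2.5 as in Section 4. Give each edge a color of the appropriate sort, marked exactly on the arcs and on the added matching. This produces at least $B^{\mu_an^2/2+\Omega(n\log n)}$ valid colorings. So $(r,\mathcal X)$ is not a Turán pair.

Now suppose that $\mathcal T$ has no solution. By Lemma 2.3, it suffices to bound the number of colorings of a complete multipartite graph with at least $k$ classes. Every edge of such a graph lies in a $K_k$, so no spare color occurs. By Lemma 2.2, it suffices to bound the values of $\mathcal X$-free templates without spare colors by a constant less than $\mu_a$.

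By Lemma 2.1, we may assume that all lists are nonempty. If there are fewer than $k$ vertices, (14) gives the bound. Otherwise, every sample on three vertices is allowed.

Represent a sort by the sum of its two labels in $\mathbb F_2^\Sigma$. These vectors sum to zero around every triangle. Hence all colors of $L_{uv}$ give the same vector $\phi(uv)$, and $\phi(uv)=0$ defines an equivalence relation. Pairs within a class have weight at most $12$, and all other pairs have weight at most $13+a$. With at most four classes, the value is at most $13+a-(a+1)/4<10+a$.

So let $v_0,\dots,v_4$ be pairwise inequivalent. The supports of the four vectors $\phi(v_0v_i)$ are distinct, pairwise intersecting $2$-sets. They therefore have a common element $\sigma_0$. Every nonzero $\phi(v_0v)$ meets all four, so it contains $\sigma_0$.

Label $v$ by the element $\sigma_v$ with $\phi(v_0v)=\sigma_0+\sigma_v$, and label $v_0$ by $\sigma_0$. Then $\phi(uv)=\sigma_u+\sigma_v$ for all pairs. Suppose that $\sigma_u=\sigma_v$ and $L_{uv}$ has a color of sort $\{\sigma,\sigma\}$. Then $\sigma\in\{\sigma_u,\sigma_w\}$ for every $w$ with a different label, so $\sigma=\sigma_u$. Thus all sorts agree with this labeling. The sorts of a triangle determine its labeling uniquely.

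The pairs whose lists contain a marked color now form an admissible graph. Indeed, (A1) and (A3) can be checked on triangles, and (A2) follows from (A1) and closure. The weights are at most those of $F_a$, except on *loose* arcs, whose lists also contain a plain color. There the excess weight is at most $1/B$.

Both ends of a loose arc have an empty slot. To see this, note that every kind of arc occurs in a basic triangle whose other sides correspond to slots at its two ends. If one of these slots were filled, closure would force the third side to have only marked colors. Closure would then force the same for the original arc. Since $B\ge128$, we conclude that
$$F(x)\le F_a(x)+\frac8B\sum_{v:\,z_v>0}x_v^2\le F_a(x)+\frac{\mathcal E(x)}2\le\mu_a-\eta,$$
by Lemma 2.4. So $(r,\mathcal X)$ is a Turán pair exactly when $\mathcal T$ has no solution. ∎

## 6. Final remarks and open problems

Theorems 1.1 and 1.4 cannot be combined into a statement about patterns of one fixed clique. For fixed $k$ there are finitely many families of patterns. For large $r$, such a family gives a Turán pair exactly when it contains the rainbow pattern; see [13] and [9, Section 1.2]. So only finitely many instances remain.

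The families constructed here are large, and our argument says nothing about small ones.

**Question 1.** Is it decidable whether $(r,\mathcal P)$ is a Turán pair when $\mathcal P$ consists of a single pattern?

In Theorem 1.2(b), the rival beats the Turán graph by a factor $2^{\Omega(n\log n)}$, and the two have the same growth rate. The logarithmic version of the problem is therefore not settled by our reduction.

**Question 2.** Is it decidable, given $r$ and a family $\mathcal P$ of patterns of $K_k$, whether $c_{r,\mathcal P}(n)=r^{\mathrm{ex}(n,K_k)+o(n^2)}$?
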